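# Knowlton-Graham Partitions from a Telescoping Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knuth proved that symmetric Knowlton-Graham partitions of order $m$ exist for every number of wires permitted by Graham's bounds. We give a shorter proof, in which the required 0–1 matrix is written down by a formula and its row sums are checked by telescoping.

&nbsp;

Suppose that the $n$ wires of a cable all look alike, and that we must find out which near end belongs to which far end. If we tie the near ends together in bundles, a continuity test at the far end reveals the size $j$ of the bundle containing each wire. If we untie them and bundle the far ends instead, a test at the near end reveals a second size $k$. The job is done provided that no two wires receive the same pair $(j,k)$. This is Knowlton's method [4].

Accordingly, two partitions of an $n$-element set, one into "$A$ sets" and one into "$B$ sets," are called *Knowlton-Graham partitions of $n$* if all the numbers

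$$a_{jk}=\#\{x : \text{the $A$ set of $x$ has size $j$ and the $B$ set of $x$ has size $k$}\}$$

are 0 or 1. Their *order* $m$ is the size of the largest set in either partition. They are *symmetric* if the $m\times m$ matrix $(a_{jk})$ is symmetric.

The idea of building the matrix first and the partitions afterwards is due to Knuth [5]. We need only the following part of his correspondence.

**Lemma 1.** *Let $M$ be a symmetric $m\times m$ matrix of 0s and 1s whose $j$th row sum is a positive multiple of $j$, for each $j$. If $M$ contains $n$ 1s, then there are symmetric Knowlton-Graham partitions of $n$ with order $m$.*

**Proof.** Take the $n$ positions of the 1s as the set to be partitioned. Cut those in row $j$ into $A$ sets of size $j$, and those in column $k$ into $B$ sets of size $k$; the second step is possible by symmetry. The element in position $(j,k)$ receives the pair of sizes $(j,k)$, so $(a_{jk})=M$. The order is $m$ because row $m$ contains a 1. ∎

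For instance, 28 wires can be identified by means of the matrix

$$\begin{pmatrix}
0&1&1&0&1&1\\
1&1&1&1&1&1\\
1&1&0&0&0&1\\
0&1&0&1&1&1\\
1&1&0&1&1&1\\
1&1&1&1&1&1
\end{pmatrix},\tag{1}$$

whose row sums are $(4,6,3,4,5,6)$. Each end of the cable then has four single wires, three pairs, and one bundle of each of the sizes 3, 4, 5, 6.

Graham [3] found the following restriction on $n$ and $m$; see [5] for a proof by matrices. We quote it only to explain the range in Theorem 2.

**Theorem 1** (Graham). *If Knowlton-Graham partitions of $n$ have order $m$, then*

$$\binom{m+1}{2}\le n\le J(m),\qquad\text{where}\quad J(m)=\sum_{j=1}^m j\lfloor m/j\rfloor .$$

Graham left open whether every $n$ in this range occurs, and Knuth [5] showed that every one does, even with symmetric partitions. Variants of the wire problem were later studied by Goyal, Lodha, and Muthukrishnan [2].

The difficulty is that the row sums cannot be chosen by divisibility alone. The list $(1,6,6,4,5,6)$, discussed in [5], also adds up to 28. But it does not belong to any symmetric 0–1 matrix, since three full rows put at least three 1s in every column. Knuth's remedy was to choose row sums whose values have no gaps. His proof has two inductions. One, on the size of the matrix, removes a row and a column, sorts the remaining sums, and checks that three inequalities survive. The other, downward on $n$, maintains a four-part normal form for the row sums.

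We keep Knuth's plan but need neither induction, nor a general existence criterion such as that of Cairns and Mendan [1]. The next lemma is the special case of [5, Lemma 2] that the theorem requires. Its proof by formula (2), which I have not found in the literature, is the main point of this note.

**Lemma 2.** *Let $t_1,\ldots,t_m$ be integers whose set of values is $\{s+1,s+2,\ldots,m\}$, where $0\le s<m$. Then some symmetric $m\times m$ matrix of 0s and 1s has row sums $(t_1,\ldots,t_m)$.*

**Proof.** Applying the same permutation to rows and columns preserves symmetry, so we may assume that $t_1\le\cdots\le t_m=m$. Put $t_i=m$ for $i>m$. Then each difference $t_i-t_{i-1}$ is 0 or 1, and therefore

$$a_{jk}=1-(t_{j+k}-t_{j+k-1}),\qquad 1\le j,k\le m,\tag{2}$$

defines a symmetric matrix of 0s and 1s. The sum of row $j$ telescopes to $m-(t_{j+m}-t_j)=t_j$. ∎

Behind (2) lies the classical fact that a partition with no missing part sizes has a conjugate with distinct parts. The numbers $m-t_j$ form such a partition. We lay each column of its Ferrers diagram, as a line of 0s, along the antidiagonal of the same length in the upper left part of the matrix.

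It remains to choose the row sums. Starting from $1,2,\ldots,m$, we raise the entries in turn to their largest permissible values until the total is at least $n$, and then take any excess out of the first entry. This is Knuth's choice with one change: the first entry absorbs the whole excess, so no other entry has to be raised part of the way.

**Theorem 2** (Knuth). *For every $m\ge1$ and every integer $n$ with $\binom{m+1}{2}\le n\le J(m)$, there are symmetric Knowlton-Graham partitions of $n$ with order $m$.*

**Proof.** By Lemmas 1 and 2, it suffices to write $n=t_1+\cdots+t_m$, where $j$ divides $t_j$ and the set of values is $\{s+1,\ldots,m\}$ for some $0\le s<m$. Let

$$N_s=\sum_{1\le j\le s}j\lfloor m/j\rfloor+\sum_{s<j\le m}j ,$$

so that $N_0=\binom{m+1}{2}$ and $N_m=J(m)$, and choose the least $s\ge 0$ with $N_s\ge n$. If $s=0$, take $t_j=j$. Otherwise the excess $d=N_s-n$ satisfies

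$$0\le d<N_s-N_{s-1}=s\lfloor m/s\rfloor-s\le m-s .$$

In particular $\lfloor m/s\rfloor>1$, hence $m\ge 2s$. Put

$$t_1=m-d,\qquad t_j=j\lfloor m/j\rfloor\quad(1<j\le s),\qquad t_j=j\quad(s<j\le m).$$

Each $t_j$ is a multiple of $j$, none exceeds $m$, and their sum is $N_s-d=n$. The last $m-s$ of them are $s+1,\ldots,m$. The others also exceed $s$, because $t_1=m-d>s$ and $t_j>m-j\ge m-s\ge s$ for $1<j\le s$. ∎

For $m=6$ and $n=28$ we have $N_1=26$ and $N_2=30$, so $s=2$, $d=2$, and the row sums are $(4,6,3,4,5,6)$. In increasing order they read $(3,4,4,5,6,6)$, with steps at positions 2, 4, and 5. Formula (2) therefore puts 0s exactly where $j+k\in\{2,4,5\}$. Listing the rows and columns in the order $2,5,1,3,4,6$ gives the matrix (1).

### References

[1] Grant Cairns and Stacey Mendan, "Symmetric bipartite graphs and graphs with loops," arXiv:1303.2145 (2013).

[2] N. Goyal, S. Lodha, and S. Muthukrishnan, "The Graham-Knowlton problem revisited," *Theory of Computing Systems* **39** (2006), 399–412.

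[3] R. L. Graham, "On partitions of a finite set," *Journal of Combinatorial Theory* **1** (1966), 215–223.

[4] Ronald L. Graham and Kenneth C. Knowlton, "Method of identifying conductors in a cable by establishing conductor connection groupings at both ends of the cable," U.S. Patent 3,369,177 (1968).

[5] Donald E. Knuth, "The Knowlton-Graham partition problem," arXiv:math/9502237 (1995).
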